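\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname*{Av}}
\allowdisplaybreaks

\title[Additive functionals of the ASEP]{Moderate and large deviation principles for additive functionals of the ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary exclusion process on $\Z^d$ with arbitrary finite range jump rates. If $d\geq 3$ or the characteristic velocity is nonzero, we prove that every local additive functional obeys a Gaussian concentration inequality, and a sample path moderate deviation principle at all scales between the central limit theorem and the law of large numbers. When the drift is nonzero, we prove a large deviation principle for the occupation time with decay rate $t$, in every dimension and at every density. The main tool is an inequality for the flux of relative entropy through a hyperplane.
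\end{abstract}

\maketitle

\section{Introduction}

In the exclusion process, particles on $\Z^d$ jump according to a common kernel $p$, and jumps onto occupied sites are cancelled. When $p$ has a nonzero mean $m$, one obtains the asymmetric simple exclusion process (ASEP), the basic microscopic model of a driven conservative system \cite{KL,Liggett}. Its simplest time-integrated observables are the occupation time of a site and, more generally, the additive functionals $\int_0^t f(\eta(s))\,ds$ of local functions $f$. Their fluctuations have been studied since \cite{Kipnis,KV}. In equilibrium at density $\rho$, the variance of the occupation time grows linearly exactly when $d\geq 3$ or the characteristic velocity $(1-2\rho)m$ is nonzero, and the central limit theorem then holds \cite{Bernardin,SS,Seth00,Seth06,SVY}. A survey is given in \cite{BGS}.

Deviations are understood for reversible or nearly reversible dynamics. For the symmetric exclusion process, the occupation time satisfies a large deviation principle with decay rate $\sqrt t$ if $d=1$, $t/\log t$ if $d=2$, and $t$ if $d\geq3$ \cite{CLL,Landim}; see \cite{ST} for symmetric zero-range processes. Gao and Quastel \cite{GQ1,GQ2} obtained moderate deviations for the symmetric exclusion process and for reversible lattice gases. Zhao \cite{Zhao} proved sample path moderate deviations in one dimension, on the time scale $n^2$, for an asymmetry of order $n^{-\beta}$ with $\beta>2/3$. We are not aware of corresponding results for a fixed asymmetry. The difficulty is that the usual Feynman--Kac estimate sees only the symmetric part of the generator. It therefore misses the contribution of the asymmetry to the variance, and for $d\leq2$ it gives no exponential decay in $t$ at all.

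This article treats a fixed asymmetry, for all finite range kernels and all dimensions. In every case where the occupation time has linear variance, we prove Gaussian concentration for all local additive functionals (Theorem \ref{thm:conc}) and a sample path moderate deviation principle in the full range of scales (Theorem \ref{thm:mdp}). For $m\neq0$, we prove that the occupation time has large deviations with decay rate $t$ in every dimension, including at $\rho=1/2$ (Theorem \ref{thm:ldp}). Thus any drift removes the anomalous decay rates of the symmetric process.

The proofs rest on Proposition \ref{pro:flux}, which bounds the entropy present on a hyperplane by the entropy flowing through it. That microscopic entropy has a flux is an idea of Kosygina \cite{Kosygina}, Jensen \cite{Jensen} and Varadhan \cite{Varadhan}, who used it on the hydrodynamic scale. We need it on the lattice scale, with errors proportional to the entropy itself. The flux changes sign for large perturbations of the density, and we get around this by attractiveness. To identify the rate function we use a fluctuation-dissipation decomposition in the spirit of \cite{LY,SVY}. The sector estimates of those papers require $d\geq3$; we replace them by a short Liouville theorem valid in every dimension. We also use the dyadic argument of \cite{GJ} and positive correlations, as in \cite{LS,Seth00}.

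The rate function in Theorem \ref{thm:ldp} is not explicit, and that theorem covers only monotone $f$. For $\rho=1/2$ and $d\leq2$ we show that the rate function is flatter than quadratic at its minimum, but we do not find its exact order.

Section \ref{sec:model} contains the definitions and the statements. The proof of Theorem \ref{thm:conc} occupies Sections \ref{sec:flux} and \ref{sec:response}. Moderate and large deviations are proved in Sections \ref{sec:mdp} and \ref{sec:ldp}.

\section{Model and results}\label{sec:model}

Let $p:\Z^d\to[0,\infty)$ have a finite support which generates the group $\Z^d$, with $p(0)=0$, and put $m=\sum_z zp(z)$. The exclusion process $\eta(t)$ on $\{0,1\}^{\Z^d}$ has generator
\[Lf(\eta)=\sum_{x,y\in\Z^d}p(y-x)\eta_x(1-\eta_y)\nabla_{x,y}f(\eta),\qquad \nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta),\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The Bernoulli product measures $\nu_\alpha$, $\alpha\in[0,1]$, are invariant. The adjoint $L^*$ in $L^2(\nu_\alpha)$ is the generator with kernel $p(-\,\cdot)$. We write $\P_\alpha$ and $\E_\alpha$ for the law and the expectation of the process started from $\nu_\alpha$.

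Fix $\rho\in(0,1)$. For a local function $f$, that is, one depending on finitely many coordinates, let
\[\tilde f(\alpha)=E_{\nu_\alpha}[f],\qquad \bar f=f-\tilde f(\rho),\qquad \Gamma_t(f)=\int_0^t\bar f(\eta(s))\,ds.\]
The occupation time corresponds to $f(\eta)=\eta_0$.

\subsection{Moderate deviations} The first two results hold under the following condition.

\begin{assumption}\label{assump}
Either $d\geq3$, or $(1-2\rho)m\neq0$.
\end{assumption}

\begin{theorem}\label{thm:conc}
Under Assumption \ref{assump}, for every local $f$ there is $C=C(f,p,\rho)<\infty$ such that
\[\E_\rho\big[e^{\theta\Gamma_t(f)}\big]\leq e^{C\theta^2t}\qquad\text{for all }\theta\in\R,\ t>0.\]
In particular, $\P_\rho(|\Gamma_t(f)|\geq x)\leq2e^{-x^2/(4Ct)}$ for all $x,t>0$.
\end{theorem}

\begin{theorem}\label{thm:mdp}
Let Assumption \ref{assump} hold and let $f$ be local. Then $\sigma^2(f)=\lim_{t\to\infty}t^{-1}\E_\rho[\Gamma_t(f)^2]$ exists and is finite. Fix $T>0$ and a sequence with $\sqrt n\ll a_n\ll n$. For every closed set $F$ and every open set $O$ of $\mc C([0,T],\R)$,
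\begin{align*}
\limsup_{n\to\infty}\frac n{a_n^2}\log\P_\rho\big(\{a_n^{-1}\Gamma_{nt}(f):0\leq t\leq T\}\in F\big)&\leq-\inf_{\gamma\in F}I_f(\gamma),\\
\liminf_{n\to\infty}\frac n{a_n^2}\log\P_\rho\big(\{a_n^{-1}\Gamma_{nt}(f):0\leq t\leq T\}\in O\big)&\geq-\inf_{\gamma\in O}I_f(\gamma).
\end{align*}
Here $I_f(\gamma)=\int_0^T\dot\gamma(t)^2dt/(2\sigma^2(f))$ if $\gamma$ is absolutely continuous with $\gamma(0)=0$, and $I_f(\gamma)=+\infty$ otherwise. If $\sigma^2(f)=0$, this means that $I_f(0)=0$ and $I_f=+\infty$ elsewhere.
\end{theorem}

Assumption \ref{assump} is necessary in both theorems. When it fails,
\begin{equation}\label{superdiff}
\sup_{t>0}t^{-1}\E_\rho[\Gamma_t(f)^2]=\infty\qquad\text{whenever }\tilde f'(\rho)\neq0.
\end{equation}
This is proved in \cite{Kipnis,Seth00} for $m=0$ and in \cite{Bernardin,Seth06} for $m\neq0$, $\rho=1/2$; the statements are collected in \cite[Section 2]{BGS}.

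\subsection{Large deviations} We call $f$ increasing if $f(\eta)\leq f(\eta')$ whenever $\eta\leq\eta'$ coordinatewise.

\begin{theorem}\label{thm:ldp}
Assume that $m\neq0$ or $d\geq3$, and let $f$ be local, increasing and nonconstant. As $t\to\infty$, $\Gamma_t(f)/t$ satisfies under $\P_\rho$ the large deviation principle with decay rate $t$ and with a good convex rate function $\mc J_f$ which vanishes only at $0$. Moreover,
\[\lim_{x\to0}\frac{\mc J_f(x)}{x^2}=\begin{cases}1/(2\sigma^2(f))\in(0,\infty),&\text{if $d\geq3$ or $\rho\neq1/2$},\\ 0,&\text{if $d\leq2$ and $\rho=1/2$}.\end{cases}\]
\end{theorem}

Every local function is a difference of two increasing ones. Hence, if $m\neq0$ or $d\geq3$, the probability $\P_\rho(|\Gamma_t(f)|\geq xt)$ decays exponentially in $t$ for every local $f$ and every $x>0$.

\section{Proof of Theorem \ref{thm:conc}: the entropy flux}\label{sec:flux}

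We write $\nu=\nu_\rho$, $\chi=\rho(1-\rho)$, $\bar\eta_x=\eta_x-\rho$ and $B_\ell=\{0,\dots,\ell-1\}^d$. Translations are denoted by $\tau_x$, arithmetic means by $\Av$, and relative entropy by $H(\cdot|\cdot)$. The norms of $L^2(\nu)$, $L^2(\mu)$ and $\ell^2$ are $\|\cdot\|$, $\|\cdot\|_\mu$ and $|\cdot|_2$. Constants $c,C$ depend only on $p$ and $\rho$ unless otherwise indicated.

Let $\mc F_S$ be the $\sigma$-field generated by the coordinates in $S\subset\Z^d$. For a probability measure $\mu=g\nu$, put
\[g^S=E_\nu[g|\mc F_S],\qquad h_S=\|\sqrt{g^S}-1\|,\qquad D_S(g)=\sum_{b\subset S}\|\nabla_b\sqrt g\|^2,\qquad D=D_{\Z^d},\]
where $b$ runs over nearest neighbor bonds. Recall that $h_S^2\leq\min\{2,H(g^S\nu|\nu)\}$. Since the support of $p$ generates $\Z^d$, we have $-E_\nu[\sqrt gL\sqrt g]\geq cD(g)$. We use four known facts.
\begin{enumerate}[(a)]
\item \emph{Attractiveness} \cite{Liggett}. Two copies of the process started from ordered configurations can be coupled so that they remain ordered.
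\item \emph{Spectral gap} \cite{LuYau,Quastel}. If $G$ depends on a cube $B$ of side $\ell$ and $N_B=\sum_{x\in B}\eta_x$, then $\|G-E_\nu[G|N_B]\|^2\leq C\ell^2\sum_{b\subset B}\|\nabla_bG\|^2$.
\item \emph{Moving particle lemma} \cite{Chen}. If $x,y$ lie in a cube $B$ of side $\ell\geq2$, then $\|\nabla_{x,y}\sqrt g\|^2\leq R_{\rm eff}(x,y)D_B(g)$. The effective resistance $R_{\rm eff}$ in $B$ is at most $\ell$ if $d=1$, $C\log\ell$ if $d=2$, and $C$ if $d\geq3$.
\item \emph{Bounded differences}. If changing $\eta_x$ changes $F$ by at most $c_x$, then $\log E_{\nu_\alpha}[e^F]\leq E_{\nu_\alpha}[F]+\sum_xc_x^2/8$.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Let $\mu=g\nu$, let $F$ depend on a cube $B$ of side $\ell$, and let $\varphi:\Z^d\to\R$ be summable. If $\tilde f$ is replaced by $\tilde F$ in the notation above and $\tilde F\equiv0$, then
\begin{align}
|E_\mu[F]|&\leq C\ell D_B(g)^{1/2}\big(\|F\|+h_B\|F\|_\infty\big),\label{gap}\\
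\Big|\sum_x\varphi(x)E_\mu[\tau_xF]\Big|&\leq C(F)\,|\varphi|_2\,D(g)^{1/2}.\label{gap sum}
\end{align}
If only $\tilde F(\rho)=0$, then
\begin{align}
|E_\mu[F]|&\leq2h_B\|F\|+h_B^2\|F\|_\infty,\label{hell}\\
\Big|\sum_x\varphi(x)E_\mu[\tau_xF]\Big|&\leq C(F)\,|\varphi|_2\,H(\mu|\nu)^{1/2}.\label{ent sum}
\end{align}
\end{lemma}

\begin{proof}
Let $G=\sqrt{g^B}$ and $G_0=E_\nu[G|N_B]$. If $\tilde F\equiv0$, then $E_\nu[F|N_B]=0$, and so $E_\mu[F]=E_\nu[(G-G_0)F(G+G_0)]$. Since $\|G+G_0-2\|\leq2h_B$ and $D_B(g^B)\leq D_B(g)$, fact (b) gives \eqref{gap}. The Cauchy--Schwarz inequality then gives \eqref{gap sum}. For \eqref{hell}, write $G^2-1=2(G-1)+(G-1)^2$. The bound \eqref{ent sum} follows from (d) and the entropy inequality.
\end{proof}

\subsection{Tilted measures} For $t>0$ and a local function $V$, define
\[\Lambda_t^\alpha(V)=\frac1t\log\E_\alpha\Big[\exp\int_0^tV(\eta(s))\,ds\Big],\qquad\Lambda_t=\Lambda_t^\rho.\]
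The \emph{tilt} by $V$ is the path measure $\Q$ on $[0,t]$ whose density with respect to $\P_\rho$ is proportional to $\exp\int_0^tV(\eta(s))ds$. Let $\mu_s=g_s\nu$ be its marginal at time $s$. Put $\bar\mu=t^{-1}\int_0^t\mu_s\,ds$ and $\mc H=H(\Q|\P_\rho)$. For every local $F$, the entropy inequality gives
\begin{equation}\label{duality}
E_{\bar\mu}[F]\leq\mc H/t+\Lambda_t(F),\qquad\text{with equality if }F=V.
\end{equation}
By the Markov property,
\begin{equation}\label{density}
g_s=e^{-t\Lambda_t(V)}\,\big(e^{s(L^*+V)}1\big)\big(e^{(t-s)(L+V)}1\big).
\end{equation}

Call a family $(U_s)_{s\leq t}$ of continuous functions \emph{regular} if it is continuously differentiable in $s$ for the uniform norm and $\sum_x\sup_{s,\eta}|U_s(\eta^x)-U_s(\eta)|<\infty$, where $\eta^x$ is $\eta$ flipped at $x$. The family $(g_s)$ is bounded away from zero. It is regular, because a discrepancy started at $x$ reaches the support of $V$ before time $t$ with a probability summable in $x$. Hence $(\log g_s^S)$ is regular for every $S\subset\Z^d$.

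For a regular family, the entropy inequality applied to the exponential martingale of $U$ gives
\begin{equation}\label{mart}
E_{\mu_t}[U_t]-E_{\mu_0}[U_0]-\int_0^tE_{\mu_s}\big[\partial_sU_s+e^{-U_s}Le^{U_s}\big]\,ds\leq\mc H.
\end{equation}
Take $U_s=\varepsilon\log g_s^S$ with $0<\varepsilon\leq1/2$. Then $E_{\mu_s}[\partial_sU_s]=0$ and $0\leq E_{\mu_s}[U_s]\leq\mc H$. Therefore
\begin{equation}\label{production}
-\int_0^tE_{\mu_s}\big[(g_s^S)^{-\varepsilon}L(g_s^S)^\varepsilon\big]\,ds\leq2\mc H,\qquad\int_0^tD(g_s)\,ds\leq C\mc H,
\end{equation}
where the second bound comes from the case $S=\Z^d$, $\varepsilon=1/2$.

\subsection{Conditional densities} In this subsection $\mu=g\nu$ with $g>0$. For $x\notin S$, let
\[\pi(x,S)=E_\mu[\eta_x|\mc F_S],\qquad e(x,S)=\|\pi(x,S)-\rho\|_\mu^2.\]
Note that $e(x,S)$ is nondecreasing in $S$. For $x,y\notin S$ we have
\begin{equation}\label{swap}
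\|\pi(x,S)-\pi(y,S)\|_\mu\leq\|\nabla_{x,y}\sqrt g\|.
\end{equation}
Indeed, $Y=\pi(x,S)-\pi(y,S)$ is invariant under the exchange of $x$ and $y$, so that
\[\|Y\|_\mu^2=-\tfrac12E_\nu[Y(\eta_x-\eta_y)\nabla_{x,y}g]\leq\|Y\|_\mu\|\nabla_{x,y}\sqrt g\|.\]
The next lemma allows us to move the conditioning set as well.

\begin{lemma}\label{lem:stable}
Let $\phi$ be continuous on $[0,1]$ and of class $\mc C^2$ near $\rho$, with $\phi(\rho)=\phi'(\rho)=0$. For every $\delta>0$ there is $C=C(\phi,\delta)$ such that, for every permutation $\sigma$ of finitely many sites,
\[\big|E_\mu[\phi(\pi(\sigma x,\sigma S))]-E_\mu[\phi(\pi(x,S))]\big|\leq\delta e(x,S)+C\|\sqrt g\circ\sigma-\sqrt g\|^2.\]
\end{lemma}

\begin{proof}
Let $\mu'=g'\nu$ be the law of $(\eta_{\sigma z})_z$ under $\mu$. Write $\pi=\pi(x,S)$, and let $\pi'$ be the same quantity computed under $\mu'$. Consider the vectors
\[X=\sqrt{g^S}\,(\sqrt\pi,\sqrt{1-\pi}),\qquad X'=\sqrt{g'^S}\,(\sqrt{\pi'},\sqrt{1-\pi'}),\]
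and the function $\Phi(X)=|X|^2\phi(X_1^2/|X|^2)$. The difference to be estimated is $E_\nu[\Phi(X')-\Phi(X)]$. Moreover, $E_\nu|X-X'|^2$ is the squared Hellinger distance between the marginals of $\mu$ and $\mu'$ on $S\cup\{x\}$, so it is at most $\|\sqrt g\circ\sigma-\sqrt g\|^2$. It thus suffices to prove
\[|\Phi(X')-\Phi(X)|\leq\delta|X|^2(\pi-\rho)^2+C|X-X'|^2.\]
By homogeneity, assume $|X|=1$. The gradient of $\Phi$ vanishes at $(\sqrt\rho,\sqrt{1-\rho})$. Hence there is $r_1>0$ such that the left side is at most $C(|\pi-\rho|+|X-X'|)|X-X'|$ when $|\pi-\rho|\leq r_1$ and $|X-X'|\leq r_1$. By uniform continuity, there is $r_0\in(0,r_1]$ such that it is at most $\delta r_1^2$ when $|X-X'|\leq r_0$. These two bounds settle the case $|X-X'|\leq r_0$. In the remaining case, use $|\Phi(X)|+|\Phi(X')|\leq C(1+|X-X'|^2)$.
\end{proof}

\subsection{The flux through a hyperplane} Let $\Hs_j=\{x\in\Z^d:x_1\leq j\}$ and $\pi_x=\pi(x,\Hs_{x_1}\setminus\{x\})$. For $\kappa\in(0,1)$, define
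\[\mc E_j(g)=\sum_{x:\,x_1=j}\|\pi_x-\rho\|_\mu^2,\qquad\mc B_j(g)=\sum_{x:\,x_1=j}\mu(\pi_x>\kappa).\]

\begin{proposition}\label{pro:flux}
Assume $m_1>0$ and $\rho<1/2$. There are $\kappa\in(1/2,1)$ and $C<\infty$ such that, for every tilt,
\[\sup_j\int_0^t\mc E_j(g_s)\,ds\leq C\mc H+C\sup_j\int_0^t\mc B_j(g_s)\,ds.\]
\end{proposition}

\begin{proof}
Fix $s$ and $j$, and write $g=g_s$, $\mu=\mu_s$, $G=g^{\Hs_j}$. We bound from below
\[\mc P=-\varepsilon^{-1}E_\mu[G^{-\varepsilon}LG^\varepsilon].\]

\textbf{Step 1.} We first reduce $\mc P$ to boundary terms. Call $(x,y)$ a crossing pair if $x\in\Hs_j$, $y\notin\Hs_j$ and $p(y-x)+p(x-y)>0$. For such a pair, write
\[p_+=p(y-x),\quad p_-=p(x-y),\quad\pi=\pi(x,\Hs_j\setminus\{x\}),\quad r=r(\pi),\quad\text{where }r(u)=\frac{u(1-\rho)}{\rho(1-u)}.\]
We have $G/g^{\Hs_j\setminus\{x\}}=\pi/\rho$ if $\eta_x=1$, and $(1-\pi)/(1-\rho)$ if $\eta_x=0$. Thus a jump from $y$ to $x$ multiplies $G$ by $r$, and the opposite jump multiplies it by $r^{-1}$.

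Let $L^{\rm in}$ be the part of $L$ made of jumps inside $\Hs_j$. Since $(z^\varepsilon-1)/\varepsilon\leq z-1$, these jumps contribute at most $E_\nu[L^{\rm in}G]$ to $-\mc P$. A crossing pair contributes $-(p_+-p_-)E_\mu[\pi-\rho]$ to $E_\nu[LG]$, and $E_\nu[LG]=0$. Hence, summing over crossing pairs,
\[-\mc P\leq\sum_{(x,y)}E_\mu\Big[(p_+-p_-)(\pi-\rho)+p_+\eta_x(1-\eta_y)\frac{r^{-\varepsilon}-1}\varepsilon+p_-\eta_y(1-\eta_x)\frac{r^\varepsilon-1}\varepsilon\Big].\]
By conditioning, we may replace $\eta_y$ by $\pi(y,\Hs_j)$. We then replace $\pi(y,\Hs_j)$ by $\pi$, which produces an error, and finally $\eta_x$ by $\pi$, again by conditioning. For $\varepsilon\leq1/2$ we have $\pi(r^{-\varepsilon}-1)^2+(1-\pi)(r^\varepsilon-1)^2\leq C(\pi-\rho)^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{step1}
\mc P\geq\sum_{(x,y)}\Big\{E_\mu[q_{y-x}(\pi)]-C(\varepsilon)\|\pi-\rho\|_\mu\,\|\pi(y,\Hs_j)-\pi\|_\mu\Big\},
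\end{equation}
where
\[q_z(u)=-u(1-u)\Big[p(z)\frac{r(u)^{-\varepsilon}-1}\varepsilon+p(-z)\frac{r(u)^\varepsilon-1}\varepsilon\Big]-(p(z)-p(-z))(u-\rho).\]
Each $q_z$ satisfies the hypotheses of Lemma \ref{lem:stable}.

\textbf{Step 2.} We now determine the sign of $q=\sum_{z:\,z_1>0}z_1q_z$. Let
\[q^0(u)=u(1-u)\log r(u)-(u-\rho).\]
Since $|(r^{\pm\varepsilon}-1)/\varepsilon\mp\log r|\leq\varepsilon(\log r)^2(r^{1/2}+r^{-1/2})$, we have $|q(u)-m_1q^0(u)|\leq C\varepsilon(u-\rho)^2$. Also $(q^0)'(u)=(1-2u)\log r(u)$. As $\rho<1/2$, it follows that $q^0(u)\geq c(u-\rho)^2$ on $[0,\kappa]$ for some $\kappa\in(1/2,1)$. We fix $\varepsilon$ so small that, for some $c_0>0$,
\begin{equation}\label{step2}
q(u)\geq2c_0(u-\rho)^2-C\mathbf 1\{u>\kappa\},\qquad u\in[0,1].
\end{equation}

\textbf{Step 3.} Next we control the error in \eqref{step1}. For a crossing pair, let $x'=(j,x_2,\dots,x_d)$ and $x''=(j+1,x_2,\dots,x_d)$, and put $e'=\|\pi_{x'}-\rho\|_\mu^2$ and $e''=\|\pi_{x''}-\rho\|_\mu^2$. Let $D_x=D_B(g)$, where $B$ is a cube of fixed size centered at $x$ which contains $x',x''$ and $y$. Every permutation $\sigma$ of $\{x,x',x'',y\}$ satisfies $\|\sqrt g\circ\sigma-\sqrt g\|^2\leq CD_x$. Let $\delta\in(0,1)$. Lemma \ref{lem:stable}, for the exchange of $x$ and $x'$, gives
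\begin{equation}\label{step3a}
\big|E_\mu[q_{y-x}(\pi)-q_{y-x}(\pi_{x'})]\big|+\big|\|\pi-\rho\|_\mu^2-e'\big|\leq\delta e'+C(\delta)D_x.
\end{equation}
Apply it also to the exchange of $y$ and $x''$, and to the permutation which sends $x'$ to $y$ and $\Hs_j\setminus\{x'\}$ onto $\Hs_j\setminus\{x\}$. Since $e(x'',\Hs_j)\leq e''$, we get
\[e(y,\Hs_j)\leq(1+\delta)e''+C(\delta)D_x,\qquad e(y,\Hs_j\setminus\{x\})\geq(1-\delta)e'-C(\delta)D_x.\]
By orthogonality, the difference of the two left sides is $\|\pi(y,\Hs_j)-\pi(y,\Hs_j\setminus\{x\})\|_\mu^2$. Together with \eqref{swap}, this yields
\begin{equation}\label{step3b}
\|\pi(y,\Hs_j)-\pi\|_\mu^2\leq2(1+\delta)e''-2(1-\delta)e'+C(\delta)D_x.
\end{equation}

\textbf{Step 4.} For given $x'$ and $z=y-x$, there are exactly $z_1$ crossing pairs. Apply Young's inequality to the error in \eqref{step1}, with a small fixed weight on $\|\pi-\rho\|_\mu^2$, and insert \eqref{step2}--\eqref{step3b}. We obtain
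\[\mc P\geq c_0\mc E_j-C_1(\mc E_{j+1}-\mc E_j)-C_2\delta(\mc E_j+\mc E_{j+1})-C\mc B_j-C(\delta)D(g),\]
with $C_1,C_2>0$ independent of $\delta$. Let $M=\sup_j\int_0^t\mc E_j(g_s)ds$. It is finite, because $|\pi_x-\rho|\leq\sup_\eta|g(\eta^x)-g(\eta)|/\min g$ and $(g_s)$ is regular. Integrating in time and using \eqref{production}, we find
\[(c_0+C_1)\int_0^t\mc E_j(g_s)\,ds\leq(C_1+2C_2\delta)M+C\int_0^t\mc B_j(g_s)\,ds+C(\delta)\mc H.\]
It remains to take the supremum over $j$ and to choose $\delta\leq c_0/(4C_2)$.
\end{proof}

Let $S$ be a finite set contained in $\ell$ consecutive hyperplanes $\{x_1=j\}$. Apply the chain rule for the entropy, listing the sites by nondecreasing first coordinate. The entropy of a Bernoulli law of mean $u$ relative to one of mean $\rho$ is at most $(u-\rho)^2/\chi$. By convexity, the density $\bar g$ of $\bar\mu$ therefore satisfies
\begin{equation}\label{local entropy}
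H(\bar g^S\nu|\nu)\leq\frac\ell{\chi t}\sup_j\int_0^t\mc E_j(g_s)\,ds.
\end{equation}
This leads to a decoupling inequality for monotone functions.

\begin{proposition}\label{pro:monotone}
Assume $m_1\neq0$ and let $\alpha\in(0,1)\setminus\{1/2\}$. There is $K=K(p,\alpha)$ with the following property. Let $F$ be a local function depending on $\ell$ consecutive hyperplanes, decreasing if $\alpha<1/2$ and increasing if $\alpha>1/2$. Then, for all $t>0$,
\[\Lambda_t^\alpha(F)\leq\frac1{K\ell}\log E_{\nu_\alpha}\big[e^{K\ell F}\big].\]
\end{proposition}

\begin{proof}
After exchanging particles with holes and reflecting the lattice if necessary, we may assume $\alpha=\rho<1/2$ and $m_1>0$. Consider the tilt by $F$. Both $L$ and $L^*$ are attractive, so $g_s$ is decreasing by \eqref{density}. Its marginals are decreasing as well. Hence $\pi_x\leq\rho$ and $\mc B_j(g_s)=0$. Let $S$ be the support of $F$. Proposition \ref{pro:flux} and \eqref{local entropy} give $H(\bar g^S\nu|\nu)\leq K\ell\mc H/t$. By \eqref{duality},
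\[\Lambda_t(F)=E_{\bar\mu}[F]-\mc H/t\leq E_{\bar\mu}[F]-(K\ell)^{-1}H(\bar g^S\nu|\nu),\]
and the entropy inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:conc}: linear response}\label{sec:response}

In this section and the next, Assumption \ref{assump} is in force. If $d\leq2$, we assume by symmetry that $m_1>0$ and $\rho<1/2$.

Call $(\mu,\lambda)$ an \emph{admissible pair} if $0<\lambda\leq1/2$ and $\mu=g\nu$ is the time average $\bar\mu$ of some tilt, on some interval $[0,t]$, with $\mc H\leq\lambda^2t$. By \eqref{production} and convexity,
\begin{equation}\label{admissible}
D(g)\leq C\lambda^2,\qquad H(\mu|\nu)\leq\lambda^2t.
\end{equation}
Our goal is to show that $|E_\mu[\bar f]|=O(\lambda)$, uniformly in $t$. We begin with the current, for which the conservation law suffices.

\subsection{The current} Let $w=\eta_0(1-\eta_{e_1})-\chi$, where $e_1$ is the first unit vector. Note that
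\begin{equation}\label{w tilde}
\tilde w(\alpha)=(1-2\rho)(\alpha-\rho)-(\alpha-\rho)^2.
\end{equation}

\begin{lemma}\label{lem:current}
Let $d\leq2$. For every admissible pair and every integer $R\geq1$,
\[\Big|\Av_{x\in B_R}E_\mu[\tau_xw]\Big|\leq C\lambda R^{(1-d)/2}.\]
\end{lemma}

\begin{proof}
Let $\mc L\varphi(x)=\sum_zp(z)(\varphi(x+z)-\varphi(x))$. Let $\varphi\geq0$ be the summable solution of $\varphi/t-\mc L\varphi=R^{-d}\mathbf 1_{B_R}$. Then
\[\beta^2:=\frac{|\varphi|_2^2}t+\frac12\sum_zp(z)|\varphi(\cdot+z)-\varphi|_2^2=\Av_{x\in B_R}\varphi(x)\leq CR^{1-d},\]
because a random walk with $m_1>0$ spends expected time $O(R)$ in $R$ consecutive hyperplanes. Let $U=\sum_x\varphi(x)\bar\eta_x$, so that
\[LU=\sum_{x,z}p(z)(\varphi(x+z)-\varphi(x))\big(\eta_x(1-\eta_{x+z})-\chi\big).\]
By \eqref{gap sum} and \eqref{admissible}, $E_\mu[LU]$ differs from $\sum_x\mc L\varphi(x)E_\mu[\tau_xw]$ by at most $C\beta\lambda$. By \eqref{ent sum}, $t^{-1}|\sum_x\varphi(x)E_\mu[\tau_xw]|\leq C\beta\lambda$. It remains to show that $|E_\mu[LU]|\leq C\beta\lambda$.

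Apply \eqref{mart} to $\theta U$ with $\theta=\pm\lambda/\beta$. The jumps of $\theta U$ are bounded by $C$, so $e^{-\theta U}Le^{\theta U}\leq\theta LU+C\lambda^2$. Also, $|\theta E_{\mu_s}[U]|\leq C\lambda^2t$ by \eqref{ent sum}. Thus $-\theta E_\mu[LU]\leq C\lambda^2$ for both signs, as required.
\end{proof}

\subsection{An a priori estimate} The next bound loses a logarithm, which will be removed afterwards.

\begin{proposition}\label{pro:apriori}
For every admissible pair and every cube $B$ of side $\ell$,
\[h_B^2\leq C\ell^d\lambda^2\log(1/\lambda).\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $d=1$. Fix $1/2<\alpha<\kappa'<\kappa$. For $x\in\Z$ and $k\geq1$, let $u=k^{-1}\sum_{i=1}^k\eta_{x+i}$. Under $\mu_s$, the event $A=\{\pi_x>\kappa\}$ belongs to $\mc F_{\Hs_{x-1}}$. Summing \eqref{swap} over consecutive bonds, we get
\[\kappa\mu_s(A)\leq E_{\mu_s}[\mathbf 1_A\eta_x]\leq\kappa'\mu_s(A)+\mu_s(u>\kappa')+\big(\mu_s(A)\,kD(g_s)\big)^{1/2}.\]
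Hence $\mc B_x(g_s)\leq C\mu_s(u>\kappa')+CkD(g_s)$.

Let $F=c\mathbf 1\{u>\kappa'\}$. By attractiveness, $\Lambda_t(F)\leq\Lambda_t^\alpha(F)$. By Proposition \ref{pro:monotone} and Hoeffding's inequality, $\Lambda_t^\alpha(F)\leq Ce^{-ck}$ if $c>0$ is small. So \eqref{duality} gives $\mu(u>\kappa')\leq C(\lambda^2+e^{-ck})$. Taking $k=\lceil 2c^{-1}\log(1/\lambda)\rceil$, we obtain
\[\frac1t\int_0^t\mc B_x(g_s)\,ds\leq C\lambda^2\log(1/\lambda)\]
uniformly in $x$. The result follows from Proposition \ref{pro:flux} and \eqref{local entropy}.

\textbf{Step 2.} Let $d\geq2$. We may assume $B=B_\ell$ and $\ell^d\lambda^2\leq1$. We claim that there is a finitely supported probability $\omega$ on $\Z^d\setminus B$ such that
\begin{equation}\label{far}
E_\mu\Big|\sum_y\omega(y)\bar\eta_y\Big|\leq C\lambda^2,
\end{equation}
and which for $d=2$ is supported within distance $C\lambda^{-8}$ of the origin. For $d\geq3$ this is the law of large numbers, since $\mu\ll\nu$.

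For $d=2$, let $k=\lceil\lambda^{-4}\rceil$, $R=k^2$ and $u_x=\Av_{y\in x+B_k}\eta_y$. Fix $\alpha\in(1/2,1-\rho)$. Since $u(1-u)-\chi=(u-\rho)(1-\rho-u)$, we have for all $u\in[0,1]$
\begin{equation}\label{concave}
|u-\rho|\leq\frac{u(1-u)-\chi}{1-\rho-\alpha}+C(\rho-u)_++C(u-\alpha)_+.
\end{equation}
The function $F_1=\Av_{x\in B_R}(\rho-u_x)_+$ is decreasing, and $F_2=\Av_{x\in B_R}(u_x-\alpha)_+$ is increasing. Both depend on $B_{2R}$ and change by at most $R^{-2}$ when one coordinate changes. Also $\tilde F_1(\rho)\leq1/k$ and $\tilde F_2(\alpha)\leq1/k$. By Proposition \ref{pro:monotone} and (d), $\Lambda_t(F_1)\leq C/k$ and $\Lambda_t(F_2)\leq\Lambda_t^\alpha(F_2)\leq C/k$. Hence $E_\mu[F_1+F_2]\leq C\lambda^2$ by \eqref{duality}.

For distinct $y,z\in x+B_k$, two transpositions in $x+B_k$ bring $(y,z)$ to $(x,x+e_1)$. By (c),
\[\big|E_\mu[\eta_y(1-\eta_z)-\chi-\tau_xw]\big|\leq C\big(kD_{x+B_k}(g)\big)^{1/2}.\]
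Averaging over $y,z,x$ and using Lemma \ref{lem:current}, we get
\[\Av_{x\in B_R}E_\mu[u_x(1-u_x)-\chi]\leq Ck^{-2}+C(k^3R^{-2})^{1/2}+CR^{-1/2}\leq C\lambda^2.\]
Now \eqref{concave} gives $E_\mu|\Av_{x\in B_R}u_x-\rho|\leq C\lambda^2$. This average gives total weight at most $\ell^2R^{-2}\leq\lambda^2$ to $B$. Removing $B$ and normalizing proves the claim.

\textbf{Step 3.} Fix $x\in B$. Sample $\eta$ from $\mu$ and, independently, $y$ from $\omega$. Let $\mu'$ be the law of the restriction of $\eta^{x,y}$ to $B$. By (c) and convexity, the squared Hellinger distance between $\mu'$ and the marginal of $\mu$ on $B$ is at most $C\lambda^2\log(1/\lambda)$. Given $\eta$, the value of $\eta^{x,y}$ at $x$ is a Bernoulli variable of mean $\sum_y\omega(y)\eta_y$. So, by \eqref{far}, $\mu'$ is within total variation distance $C\lambda^2$ of the law with density $g^{B\setminus\{x\}}$. Therefore
\[\big\|\sqrt{g^B}-\sqrt{g^{B\setminus\{x\}}}\big\|^2\leq C\lambda^2\log(1/\lambda).\]
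The Efron--Stein inequality gives $\Var_\nu(\sqrt{g^B})\leq C\ell^d\lambda^2\log(1/\lambda)$. Since $h_B^2\leq2\Var_\nu(\sqrt{g^B})$, the proof is complete.
\end{proof}

\subsection{A seminorm on local functions} Define
\[\|f\|_*=\lim_{\delta\to0}\ \sup\big\{\lambda^{-1}|E_\mu[\bar f]|:(\mu,\lambda)\text{ admissible},\ \lambda\leq\delta\big\}.\]
This is a translation invariant seminorm which vanishes on constants and may a priori be infinite. By \eqref{gap}, $\|f\|_*<\infty$ if $\tilde f\equiv0$. For any finite family of local functions $\phi_b$, indexed by bonds,
\begin{equation}\label{flows}
\Big\|\sum_b\nabla_b\phi_b\Big\|_*\leq C\Big(\sum_b\|\phi_b\|^2\Big)^{1/2}.
\end{equation}
Indeed, $E_\mu[\nabla_b\phi_b]=E_\nu[\phi_b\nabla_bg]$ is bounded in absolute value by $\|\nabla_b\sqrt g\|(\|\phi_b\|_\mu+\|\phi_b(\eta^b)\|_\mu)$. By Proposition \ref{pro:apriori}, the last two norms converge to $\|\phi_b\|$ uniformly as $\lambda\to0$.

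For $1\leq n\leq\ell^d$, let
\[U_\ell^n=\Av_{A\subset B_\ell,\,|A|=n}\ \prod_{x\in A}\bar\eta_x.\]
Then $\tilde U_\ell^n(\alpha)=(\alpha-\rho)^n$, $\|U_\ell^n\|_\infty\leq1$ and $\|U_\ell^n\|\leq C(n)\ell^{-nd/2}$.

\begin{proposition}\label{pro:norm}
Every local function $f$ satisfies $\|f\|_*<\infty$. Moreover, $\lim_{\ell\to\infty}\|U_\ell^n\|_*=0$ if $n\geq2$ or $d\geq3$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that
\begin{equation}\label{transient}
\|U_\ell^n\|_*\leq C(n)\ell^{1-nd/2}\qquad\text{if }nd\geq3.
\end{equation}
If $n=1$, the function $\varphi(x)=E_\mu[\bar\eta_x]$ is square summable by Bessel's inequality. By \eqref{swap} with $S=\emptyset$, its discrete gradient has $\ell^2$ norm at most $C\lambda$. The Sobolev inequality bounds its $\ell^{2d/(d-2)}$ norm by $C\lambda$, and H\"older's inequality gives \eqref{transient}.

If $n\geq2$, let $\ell_i=2^i\ell$ and $\varrho=\log(1/\lambda)$. For small $\lambda$, choose $N$ with $\varrho^2\leq\ell_N<2\varrho^2$. Apply \eqref{gap} to $U_{\ell_i}^n-U_{\ell_{i+1}}^n$ for $i<N$, and \eqref{hell} to $U_{\ell_N}^n$. By Proposition \ref{pro:apriori},
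\[\frac{|E_\mu[U_\ell^n]|}\lambda\leq C(n)\Big\{\sum_{i<N}\big(\ell_i^{1-nd/2}+\ell_i^{1+d/2}\lambda\varrho^{1/2}\big)+\varrho^{1/2}\ell_N^{-(n-1)d/2}+\ell_N^d\lambda\varrho\Big\}.\]
Letting $\lambda\to0$ proves \eqref{transient}.

\textbf{Step 2.} Let $d\leq2$. Lemma \ref{lem:current} with $R=1$ gives $\|w\|_*<\infty$. By \eqref{w tilde}, for every $\ell\geq2$,
\begin{equation}\label{relation}
\|(1-2\rho)U_\ell^1-U_\ell^2\|_*<\infty.
\end{equation}
For $d=2$, this and \eqref{transient} show that $\|U_\ell^1\|_*<\infty$.

Let $d=1$, and let $F$ be a nonconstant increasing function of the coordinates in $B_\ell$. By \eqref{duality} and Proposition \ref{pro:monotone}, $-\theta E_\mu[\bar F]\leq\lambda^2+K\ell\theta^2\|\bar F\|^2$ for all small $\theta>0$. Hence, for small $\lambda$,
\begin{equation}\label{one sided}
E_\mu[\bar F]\geq-C\lambda\sqrt\ell\,\|\bar F\|.
\end{equation}
Put $u=U_\ell^1$. The two functions
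\[F_\pm=\ell^{-1/4}u\pm u^2+\ell^{1/4}u^3\]
are increasing, and $\sqrt\ell\,\|\bar F_\pm\|\leq C\ell^{-1/4}$. Since $\bar\eta_x^2=\chi+(1-2\rho)\bar\eta_x$, for $n=2,3$ the function $u^n-E_\nu[u^n]-U_\ell^n$ is a linear combination of $U_\ell^1,\dots,U_\ell^n$ with coefficients $O(1/\ell)$. Apply \eqref{one sided} to $F_+$ and $F_-$, and use $\|U_\ell^3\|_*\leq C\ell^{-1/2}$. For large $\ell$, and $\lambda$ small depending on $\ell$, we obtain
\begin{equation}\label{quadratic}
|E_\mu[U_\ell^2]|\leq C\ell^{-1/4}\big(|E_\mu[U_\ell^1]|+\lambda\big).
\end{equation}
Fix $\ell$ with $C\ell^{-1/4}<1-2\rho$. Then \eqref{relation} and \eqref{quadratic} imply $\|U_\ell^1\|_*<\infty$, and therefore $\|\eta_0\|_*<\infty$. By translation invariance, $\|U_\ell^1\|_*\leq\|\eta_0\|_*$ for every $\ell$. Returning to \eqref{quadratic}, we get $\|U_\ell^2\|_*\leq C\ell^{-1/4}$ for large $\ell$.

\textbf{Step 3.} For a local $f$ and large $\ell$, the function $F=\bar f-\sum_{n\geq1}\tilde f^{(n)}(\rho)U_\ell^n/n!$ satisfies $\tilde F\equiv0$, and the sum is finite. Hence $\|f\|_*<\infty$.
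\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:conc}} Let $\beta>\|f\|_*$. Consider the tilt by $\theta\bar f$ on $[0,t]$, and put $\lambda^2=\mc H/t$. By \eqref{duality} and Jensen's inequality, $0\leq\Lambda_t(\theta\bar f)=\theta E_{\bar\mu}[\bar f]-\lambda^2$. In particular $\lambda^2\leq|\theta|\|\bar f\|_\infty$. So there is $\theta_0>0$, independent of $t$, such that
\begin{equation}\label{subgaussian}
\Lambda_t(\theta\bar f)\leq|\theta|\beta\lambda-\lambda^2\leq\beta^2\theta^2/4\qquad\text{for }|\theta|\leq\theta_0.
\end{equation}
For $|\theta|>\theta_0$, we simply use $\Lambda_t(\theta\bar f)\leq\theta^2\|\bar f\|_\infty/\theta_0$. \qed

\section{Proof of Theorem \ref{thm:mdp}}\label{sec:mdp}

We approximate $\Gamma_t(f)$ by a martingale, to which a linear function of the initial configuration must be added when $d=1$. In that dimension, let
\[W=\sum_{x\leq0<y}\big\{p(y-x)\eta_x(1-\eta_y)-p(x-y)\eta_y(1-\eta_x)\big\},\]
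so that $\tilde W(\alpha)=m\alpha(1-\alpha)$. For $d\geq2$, put $W=0$.

\begin{proposition}\label{pro:fd}
For every local $f$ and every $\varepsilon>0$, there are a local function $u$ and $\zeta\in\R$ such that $\|f+Lu-\zeta W\|_*<\varepsilon$.
\end{proposition}

\subsection{A Liouville theorem} For finite $A\subset\Z^d$, let $\xi_A=\prod_{x\in A}(\bar\eta_x/\sqrt\chi)$. These functions are orthonormal in $L^2(\nu)$ and span the local functions. Let $A^{x,y}$ be the image of $A$ under the transposition of $x$ and $y$. For a function $\psi$ of finite sets, let $\psi_n$ be its restriction to sets of cardinality $n$, and
\[\mc D_n(\psi)=\sum_{|A|=n}\sum_b\big(\psi(A^b)-\psi(A)\big)^2.\]

\begin{lemma}\label{lem:liouville}
Let $\Psi$ be a linear functional on local functions with $\Psi(Lu)=0$ for all local $u$, and let $\psi(A)=\Psi(\xi_A)$. If $\sum_n\mc D_n(\psi)<\infty$, then $\psi(A)$ depends only on $|A|$.
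\end{lemma}

\begin{proof}
Let $p_s$ and $p_a$ be the even and odd parts of $p$. The two jumps between $x$ and $y$ contribute $[p_s(y-x)+p_a(y-x)(\eta_x-\eta_y)]\nabla_{x,y}$ to $L$. We compute $L\xi_A$ as in \cite{LY,SVY}, using $\bar\eta_x^2=\chi+(1-2\rho)\bar\eta_x$ and $\sum_yp_a(y)=0$. The equation $\Psi(L\xi_A)=0$ becomes
\begin{equation}\label{dual}
\mc S\psi_n+\mc A_0\psi_n+\mc A_+\psi_{n-1}+\mc A_-\psi_{n+1}=0,\qquad n\geq1,
\end{equation}
where
\begin{align*}
\mc S\psi(A)&=\sum_{x\in A,\,y\notin A}p_s(y-x)\big(\psi(A^{x,y})-\psi(A)\big),\\
\mc A_0\psi(A)&=-(1-2\rho)\sum_{x\in A,\,y\notin A}p_a(y-x)\psi(A^{x,y}),\\
\mc A_+\psi(A)&=\sqrt\chi\sum_{x,y\in A}p_a(y-x)\big(\psi(A\setminus\{x\})-\psi(A\setminus\{y\})\big),\\
\mc A_-\psi(A)&=2\sqrt\chi\sum_{x\in A,\,y\notin A}p_a(y-x)\psi(A\cup\{y\}).
\end{align*}
For each fixed cardinality, these operators are bounded in $\ell^2$, with $\mc A_0^*=-\mc A_0$ and $\mc A_+^*=-\mc A_-$. The sum defining $\mc A_+\psi(A)$ has at most $C|A|$ nonzero terms. By the Cauchy--Schwarz inequality, $|\mc A_+\psi_n|_2^2\leq Cn\mc D_n(\psi)$ for every function $\psi$.

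The function $\psi_n$ need not be square summable, so we consider $\varphi(A)=\psi(A+e_1)-\psi(A)$. It also solves \eqref{dual}, and $\mc D_n(\varphi)\leq4\mc D_n(\psi)$. One passes from $A$ to $A+e_1$ by moving the $n$ points one at a time, in decreasing lexicographic order. A single move, together with the set to which it is applied, determines $A$. Therefore
\[|\varphi_n|_2^2\leq n\mc D_n(\psi).\]
We may now take the scalar product of the $k$-th equation for $\varphi$ with $\varphi_k$. Since $\varphi_0=0$, summing over $k\leq n$ gives
\[\sum_{k=1}^n\langle\varphi_k,-\mc S\varphi_k\rangle=-\langle\mc A_+\varphi_n,\varphi_{n+1}\rangle\leq Cn\big(\mc D_n(\psi)+\mc D_{n+1}(\psi)\big).\]
As $\sum_n\mc D_n(\psi)<\infty$, the right side tends to zero along a subsequence. Hence each $\varphi_k$ is constant and, being square summable, zero. So $\psi$ is invariant under translation by $e_1$. Every term of the convergent sum $\mc D_n(\psi)$ is then repeated infinitely often, and must vanish.
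\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:fd}]
Suppose that the statement fails for $f$. The seminorm is finite by Proposition \ref{pro:norm}. The Hahn--Banach theorem thus gives a linear functional $\Psi$ with $|\Psi|\leq\|\cdot\|_*$ and $\Psi(f)\neq0$, which vanishes on $W$ and on all $Lu$. Since $\nabla_b\xi_A=\xi_{A^b}-\xi_A$, the bound \eqref{flows} and duality in $\ell^2$ show that $\sum_n\mc D_n(\psi)<\infty$. By Lemma \ref{lem:liouville}, there are constants $c_n$ such that, for every local $F$,
\[\Psi(F)=\sum_{n\geq1}c_n\tilde F^{(n)}(\rho)/n!.\]
In particular $c_n=\Psi(U_\ell^n)$ for all large $\ell$. By Proposition \ref{pro:norm}, $c_n=0$ for $n\geq2$, and also $c_1=0$ if $d\geq3$. If $d=2$, then $(1-2\rho)c_1=\Psi(\Av_{x\in B_R}\tau_xw)$, which tends to zero as $R\to\infty$ by Lemma \ref{lem:current}. If $d=1$, then $m(1-2\rho)c_1=\Psi(W)=0$. In all cases $\Psi=0$, a contradiction.
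\end{proof}

\subsection{The integrated current in one dimension} For a family of random variables $Z=(Z_t)_{t>0}$, let $\mc N(Z)$ be the infimum of the numbers $\beta>0$ for which there are $\theta_0,t_0>0$ with
\[\log\E_\rho[e^{\theta Z_t}]\leq\beta^2\theta^2t\qquad\text{for }|\theta|\leq\theta_0,\ t\geq t_0.\]
By H\"older's inequality, $\mc N$ is a seminorm. By \eqref{subgaussian}, $\mc N(\Gamma(f))\leq\|f\|_*$. Expanding at $\theta=0$ shows that $\limsup_t\E_\rho[Z_t^2]/t\leq2\mc N(Z)^2$.

Let $d=1$ and $v=(1-2\rho)m>0$. Let $J_t$ be the net number of jumps from $\{x\leq0\}$ to $\{x>0\}$ up to time $t$. The following is an exponential version of an estimate of Ferrari and Fontes \cite{FF}.

\begin{lemma}\label{lem:FF}
The family $\mc R_t=J_t-m\chi t-\sum_{-vt<x\leq0}\bar\eta_x(0)$ satisfies $\mc N(\mc R)=0$.
\end{lemma}

\begin{proof}
Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix $\delta>0$ and $\ell\geq2$, and put
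\[\phi_s(x)=\phi\Big(\frac{x+v(t-s)}{\delta t}\Big),\qquad Y_s=J_s-m\chi s+\sum_x\big(\phi_s(x)-\mathbf 1\{x>0\}\big)\bar\eta_x(s).\]
The difference $\mc R_t-(Y_t-Y_0)$ is a linear function of $\bar\eta(0)$ plus one of $\bar\eta(t)$. Each involves at most $\delta t+1$ sites, with coefficients bounded by one. By (d), the seminorm of this difference is at most $C\sqrt\delta$.

A jump from $x$ to $y$ changes $Y_s$ by $\phi_s(y)-\phi_s(x)$. By Dynkin's formula and Taylor's expansion,
\[Y_t-Y_0=M_t+\int_0^t\sum_{x,z}p(z)\epsilon_{s,z}(x)\big(\eta_x(1-\eta_{x+z})-\chi\big)\,ds+\int_0^t\sum_x\phi_s'(x)\tau_x\big(F-mU_\ell^2\big)\,ds.\]
Here $M$ is a martingale, the integrands are evaluated at $\eta(s)$, $|\epsilon_{s,z}|_2^2\leq C(\delta t)^{-3}$, and
\[F=\sum_zzp(z)\big(\eta_0(1-\eta_z)-\chi\big)-v\bar\eta_0+mU_\ell^2\]
satisfies $\tilde F\equiv0$. We bound the logarithmic moment generating function of each term, for small $\theta$ and large $t$.

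For $M_t$, the exponential martingale gives $C\theta^2/\delta$. For the second term, Jensen's inequality in time, stationarity and (d) give $C\theta^2t^2(\delta t)^{-3}$. For the term containing $F$, the Feynman--Kac bound \cite[Appendix 1.7]{KL} and \eqref{gap sum} give
\[t\sup_g\big\{C(\ell)|\theta|(\delta t)^{-1/2}D(g)^{1/2}-cD(g)\big\}\leq C(\ell)\theta^2/\delta.\]
These three terms therefore have seminorm zero. For the term containing $U_\ell^2$, use Jensen's inequality in time, and then H\"older's inequality over the residue classes modulo $\ell$. For $|\theta|\leq c\delta/\ell$ we get the bound
\[\sup_s\frac1\ell\sum_x\log E_\nu\big[\exp\{-\theta m\ell t\phi_s'(x)U_\ell^2\}\big]\leq\frac{C\theta^2t}{\delta\ell},\]
since $t|\phi_s'|\leq C/\delta$ and $\|U_\ell^2\|\leq C/\ell$. Thus $\mc N(\mc R)\leq C\sqrt\delta+C(\delta\ell)^{-1/2}$. Let $\ell\to\infty$ and then $\delta\to0$.
\end{proof}

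\subsection{Concluding the proof of Theorem \ref{thm:mdp}} Fix $\varepsilon>0$, and take $u,\zeta$ from Proposition \ref{pro:fd}. If $d\geq2$, all terms below which contain $\zeta$ are omitted. Let
\[M_t=u(\eta(t))-u(\eta(0))-\zeta J_t-\int_0^t(Lu-\zeta W)(\eta(s))\,ds,\qquad X_t=M_t+\zeta\sum_{-vt<x\leq0}\bar\eta_x(0).\]
The martingale $M$ has bounded jumps, which occur at a bounded rate. Its predictable quadratic variation is $\int_0^tG(\eta(s))ds$ for a local function $G$. We have
\[\Gamma_t(f)-X_t=\Gamma_t(f+Lu-\zeta W)+\zeta\mc R_t+u(\eta(0))-u(\eta(t)),\]
and so, by Lemma \ref{lem:FF},
\begin{equation}\label{approx}
\mc N(\Gamma(f)-X)\leq\varepsilon.
\end{equation}
Moreover, $\E_\rho[X_t^2]/t\to\sigma_\varepsilon^2:=\tilde G(\rho)+\zeta^2\chi v$. Since $\varepsilon$ is arbitrary, the limit $\sigma^2(f)$ exists, and $|\sigma(f)-\sigma_\varepsilon|\leq2\varepsilon$.

Fix $t_1,\dots,t_k\in(0,T]$ and $b_1,\dots,b_k\in\R$. Put $b(s)=\sum_ib_i\mathbf 1\{s\leq t_i\}$, $\Sigma=\frac12\int_0^Tb(s)^2ds$ and $X^n=\sum_ib_iX_{nt_i}$. Let $\theta=\theta_n\to0$. The exponential martingale of $\theta\int b(s/n)dM_s$ has conditional mean one given $\eta(0)$, and its compensator at time $nT$ is
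\[A_n(\theta)=\frac{\theta^2}2\int_0^{nT}b(s/n)^2G(\eta(s))\,ds+O(|\theta|^3n).\]
Since the variables $\eta_x(0)$ are independent, it follows that
\[\log\E_\rho\big[e^{\theta X^n-A_n(\theta)}\big]=\theta^2n\big(\zeta^2\chi v\Sigma+o(1)\big).\]
By Theorem \ref{thm:conc} for $G$, the variable $\bar A_n(\theta)=A_n(\theta)-\theta^2n\tilde G(\rho)\Sigma$ satisfies $\log\E_\rho[e^{\beta\bar A_n(\theta)}]=o(\theta^2n)$ for every fixed $\beta\in\R$.

For conjugate exponents $q,q'>1$ and random variables $Y,Z$, H\"older's inequality reads
\[\log\E_\rho[e^{Y+Z}]\leq q^{-1}\log\E_\rho[e^{qY}]+q'^{-1}\log\E_\rho[e^{q'Z}].\]
Apply it with $(Y,Z)=(\theta X^n-\bar A_n(q\theta)/q,\ \bar A_n(q\theta)/q)$, and with $(Y,Z)=(\theta X^n/q,\ -\bar A_n(\theta/q))$. Letting $n\to\infty$ and then $q\to1$, we find that $(\theta^2n)^{-1}\log\E_\rho[e^{\theta X^n}]\to\sigma_\varepsilon^2\Sigma$. Now apply H\"older's inequality in both directions to pass from $X$ to $\Gamma(f)$, using \eqref{approx}. Let $n\to\infty$, $\varepsilon\to0$ and $q\to1$, in this order. With $\theta=a_n/n$, we obtain
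\[\lim_{n\to\infty}\frac n{a_n^2}\log\E_\rho\Big[\exp\Big\{\frac{a_n}n\sum_ib_i\Gamma_{nt_i}(f)\Big\}\Big]=\frac{\sigma^2(f)}2\sum_{i,j}b_ib_j(t_i\wedge t_j).\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the finite dimensional distributions satisfy the moderate deviation principle, with the rate functions of a Brownian motion of variance $\sigma^2(f)$.

By Theorem \ref{thm:conc}, stationarity and dyadic chaining, there is $C=C(f)$ such that
\[\P_\rho\Big(\sup_{0\leq s\leq\delta}|\Gamma_{n(t+s)}(f)-\Gamma_{nt}(f)|\geq xa_n\Big)\leq C\exp\Big\{-\frac{x^2a_n^2}{C\delta n}\Big\}\]
for all $t\geq0$ and $x,\delta>0$. This gives exponential tightness in $\mc C([0,T],\R)$. By \cite[Theorem 4.28]{FK}, the sample path principle holds, and its rate function is the supremum of the finite dimensional ones. This supremum is $I_f$. \qed

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

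Write $\Gamma_t=\Gamma_t(f)$, and let $x_-<0<x_+$ be the minimum and the maximum of $\bar f$.

\subsection{Exponential decay} We first note that, for every $x>0$,
\begin{equation}\label{decay}
\limsup_{t\to\infty}t^{-1}\log\P_\rho(|\Gamma_t|\geq xt)<0.
\end{equation}
Under Assumption \ref{assump}, this follows from Theorem \ref{thm:conc}. Otherwise $\rho=1/2$ and $m\neq0$. Choose $\alpha>1/2$ with $\tilde f(\alpha)<\tilde f(\rho)+x/2$. By attractiveness, $\int_0^tf(\eta(s))ds$ is stochastically larger under $\P_\alpha$ than under $\P_\rho$. Theorem \ref{thm:conc} at density $\alpha$ then bounds the upper tail. For the lower tail, use a density slightly below $1/2$.

\subsection{Existence of the rate function} Let $P_t(x)=\P_\rho(\Gamma_t\geq xt)$. Given $\eta(t)$, the future and the reversed past are independent exclusion processes with generators $L$ and $L^*$. By attractiveness, the conditional probabilities of $\{\Gamma_t\geq xt\}$ and of $\{\Gamma_{t+s}-\Gamma_t\geq ys\}$ are increasing functions of $\eta(t)$. The Harris inequality for $\nu$ gives
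\begin{equation}\label{supermult}
P_{t+s}\Big(\frac{xt+ys}{t+s}\Big)\geq P_t(x)P_s(y).
\end{equation}
Also, $P_t(x_+)\geq ce^{-Ct}$ with constants depending on $f$: it suffices that the support of $f$ be initially full and that none of these particles attempt to jump. By subadditivity, the limit $\mc J^+(x)=-\lim_tt^{-1}\log P_t(x)$ exists and is bounded for $x\leq x_+$. By \eqref{supermult} it is convex, hence continuous on $(-\infty,x_+)$. By \eqref{decay}, it vanishes for $x<0$ and is positive for $x>0$. Thus $\mc J^+(0)=0$, and $\mc J^+$ is strictly increasing on $[0,x_+)$. The lower tails define a function $\mc J^-$ on $(x_-,0]$ in the same way.

Let $\mc J_f=\mc J^+$ on $[0,x_+)$ and $\mc J_f=\mc J^-$ on $(x_-,0]$. Extend it by continuity to $[x_-,x_+]$, and by $+\infty$ outside. The upper bound for closed sets follows from the two tail asymptotics. For $0\leq x<y<x_+$, strict monotonicity gives
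\[\lim_{t\to\infty}t^{-1}\log\P_\rho\big(\Gamma_t/t\in[x,y)\big)=\lim_{t\to\infty}t^{-1}\log\big(P_t(x)-P_t(y)\big)=-\mc J_f(x).\]
Together with the corresponding statement for negative values, this proves the lower bound for open sets.

\subsection{Behavior at the minimum} Let Assumption \ref{assump} hold. By attractiveness and the Harris inequality, $\E_\rho[\bar f(\eta(0))\bar f(\eta(s))]\geq0$. This covariance is continuous in $s$ and positive at $s=0$, so $\sigma^2(f)>0$. Let $x_k\downarrow0$. Choose increasing integers $n_k$ such that $x_k^2n_k\to\infty$ and
\[|n_k^{-1}\log P_{n_k}(x_k)+\mc J_f(x_k)|\leq x_k^3.\]
Apply Theorem \ref{thm:mdp} with $a_{n_k}=x_kn_k$, and $a_n=n^{3/4}$ for the other $n$. It gives $\mc J_f(x_k)/x_k^2\to1/(2\sigma^2(f))$. Negative values are treated in the same way.

Finally, let $d\leq2$ and $\rho=1/2$. The argument for \eqref{supermult} shows that $t\Lambda_t(\theta\bar f)$ is superadditive in $t$, for either sign of $\theta$. Hence $\Lambda(\theta):=\lim_t\Lambda_t(\theta\bar f)=\sup_t\Lambda_t(\theta\bar f)$. By Varadhan's lemma and convexity, $\mc J_f$ is the Legendre transform of $\Lambda$. Since $\tilde f'(\rho)>0$, \eqref{superdiff} implies that $\Lambda(\theta)/\theta^2\to\infty$ as $\theta\to0$. Given $\beta>0$, choose $\theta_0>0$ such that $\Lambda(\theta)\geq\beta\theta^2$ for $|\theta|\leq\theta_0$. By convexity, $\Lambda(\theta)\geq\beta\theta_0|\theta|$ for $|\theta|\geq\theta_0$. Therefore $\mc J_f(x)\leq x^2/(4\beta)$ for $|x|\leq\beta\theta_0$. As $\beta$ is arbitrary, the proof is complete. \qed

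\end{document}
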